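# A short proof of the Ball–Sau model theorem for pairs of commuting contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Sau classified the minimal Andô lifts of a commuting pair of contractions, attached to the pair a unique pseudo-commuting lift, and showed that the resulting characteristic triple is a complete unitary invariant. We give a short proof of all three results. The pseudo-commuting lift is written down directly from arbitrary, not necessarily commuting, isometric lifts of the two contractions. The rest is read off from the Wold decomposition. We also show that every Type I Andô tuple is special.

## 1. Previous work and what is new

Let $T_1,T_2$ be commuting contractions and $T=T_1T_2$. Andô [1] proved that the pair lifts to commuting isometries. Berger, Coburn and Lebow [5] gave a model for commuting isometries. Das, Sarkar and Sarkar [8] constructed lifts and models of this form when $T^{*n}\to0$ strongly. Sau [11] developed the construction using the fundamental operators of [6, 7].

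The general theory is due to Ball and Sau [2], with earlier versions in [3, 4]. Their main result has three parts, listed as items 1–3 in the introduction of [2]:

- the classification of minimal Andô lifts (their Theorem C);
- the existence and uniqueness of the pseudo-commuting lift;
- the classification of pairs by characteristic triples.

These are Theorems 2, 1 and 3 below. All the proofs I know, including Ghosh's extension to $q$-commuting pairs [10], first build isometric lifts in Berger–Coburn–Lebow form from Andô tuples and then compress them.

**The proof is what is new.** We reverse that order and construct the pseudo-commuting lift $(S_1,S_2)$ first, by formula (7). This removes most of the machinery.

| Step | In [2] | Here |
|---|---|---|
| Existence of $S_j$, with norm at most 1 | Construct an Andô lift, then compress it | A product of three contractions |
| Uniqueness of $S_j$ | Block matrices, Taylor coefficients and a Stein equation (§§4.7, 6.2) | Two identities determine $S_jh$ |
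| Fundamental operators $G_j$ | Andô's theorem or Andô tuples (§4.7) | A restriction of $S_j^*$ |
| Canonical unitaries $W_j$ | The limit of $T^nT^{*n}$, Douglas's lemma, and unitary extension of a commuting isometric pair (§4.2) | A restriction of $S_j$ |
| Form of a general Andô lift | Entry-by-entry analysis of an intertwiner (Theorem 4.2.6) | The intertwiner also intertwines adjoints, so it is diagonal |

In particular, the classification by characteristic triples needs neither Andô's theorem nor the Berger–Coburn–Lebow theorem. Remark 6.2.2 of [2] notes that the only known proof of $\|S_j\|\le1$ went through an Andô lift.

**One statement is also new.** Theorem 4 shows that every Type I Andô tuple is special, which is left open in [2, §4.3].

We quote only classical one-variable results: the Wold decomposition and the Sz.-Nagy–Foias model. No result of [2] is used. We do not treat its further topics (Schäffer coordinates, strongly minimal lifts, invariant subspaces). All references and comparisons are to the arXiv version of [2]; I have not seen the book version.

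## 2. Notation and one-variable facts

Hilbert spaces are complex and separable, operators are bounded, and "span" means closed linear span. Throughout, $(j,k)$ stands for both $(1,2)$ and $(2,1)$. An operator between coefficient spaces also denotes its pointwise action on functions.

An operator $X$ on $L\supset H$ *lifts* an operator $C$ on $H$ if $X^*h=C^*h$ for all $h\in H$. Equivalently, $P_HX=CP_H$. A product of lifts is a lift of the product. We allow $H$ to sit in $L$ through a specified isometry.

Every contraction $C$ on $H$ has Schäffer's isometric lift on $\ell^2(H)$:
$$(h_0,h_1,\dots)\mapsto\big(Ch_0,\ (I-C^*C)^{1/2}h_0,\ h_1,\dots\big).$$

An *Andô lift* of $(T_1,T_2)$ is a pair of commuting isometric lifts. An isometric lift or an Andô lift is *minimal* if no proper invariant subspace contains $H$. Restriction always produces a minimal one. Two lifts are *equivalent* if they are intertwined by a unitary that respects the embeddings of $H$.

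**Wold form.** An isometry $X$ on $L$ can be written as $M_z\oplus Y$ on $H^2(F)\oplus N$. Here $F=\ker X^*$ is the space of constant functions, $N=\bigcap_nX^nL$, and $Y$ is unitary.

Fix commuting contractions $T_1,T_2$ on $H$ and put
$$T=T_1T_2,\qquad D=(I-TT^*)^{1/2},\qquad \mathcal D=\overline{DH}.$$
Let $V$ on $K$ be a minimal isometric lift of $T$. Then $H$ and $VK$ span $K$, so $(I-VV^*)H$ is dense in $\ker V^*$. Since $\|(I-VV^*)h\|=\|Dh\|$, we may identify $\ker V^*$ with $\mathcal D$. The Wold form of $V$ then gives Douglas's coordinates [9]:
$$K=H^2(\mathcal D)\oplus R,\qquad V=M_z\oplus W,\qquad h=\Big(\sum_{n\ge0}z^nDT^{*n}h\Big)\oplus Qh\quad(h\in H),\tag{1}$$
where $Q=P_R|_H$. Note that $W^*Q=QT^*$ and that the spaces $W^nQH$, $n\geq0$, span $R$.

**The Sz.-Nagy–Foias model.** Let $\Theta$ be an analytic function on the unit disc whose values are contractions $E\to E_*$. It is *purely contractive* if $\|\Theta(0)e\|<\|e\|$ for $e\ne0$. Put $\Delta=(I-\Theta^*\Theta)^{1/2}$ on the circle, and
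$$R_\Theta=\overline{\Delta L^2(E)},\qquad K_\Theta=H^2(E_*)\oplus R_\Theta,\qquad V_\Theta=M_z\oplus M_\zeta .$$
The map $\Gamma f=\Theta f\oplus\Delta f$ is an isometry $H^2(E)\to K_\Theta$ with $\Gamma M_z=V_\Theta\Gamma$. Let $T_\Theta$ be the compression of $V_\Theta$ to $H_\Theta=K_\Theta\ominus\operatorname{ran}\Gamma$. We use two facts from [13, §§VI.1–VI.3].

**(NF1)** Suppose $T$ is completely nonunitary (c.n.u.). Its characteristic function
$$\Theta_T(z)=-T+zD(I-zT^*)^{-1}(I-T^*T)^{1/2}:\ \overline{(I-T^*T)H}\to\mathcal D$$
is purely contractive. In (1), $R$ is canonically identified with $R_{\Theta_T}$ so that $V=V_{\Theta_T}$ and $H=H_{\Theta_T}$.

**(NF2)** If $\Theta$ is purely contractive, then $T_\Theta$ is c.n.u. and $V_\Theta$ is a minimal isometric lift of it.

## 3. Statements

### The pseudo-commuting lift

For an isometry $X$, call $(S_1,S_2)$ an *$X$-pair* if
$$S_jX=XS_j,\qquad S_j=S_k^*X.$$
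Taking adjoints, the second condition says $X^*S_j=S_k^*$. A *pseudo-commuting contractive lift* in the sense of [2] is a $V$-pair of contractions that lifts $(T_1,T_2)$.

**Theorem 1.**

(a) *Exactly one $V$-pair $(S_1,S_2)$ lifts $(T_1,T_2)$. It consists of contractions. It is the compression of every Andô lift $(V_1,V_2)$ to the copy $\bigvee_n(V_1V_2)^nH$ of $K$.*

(b) *In the coordinates (1),*
$$S_j=M_{G_j^*+zG_k}\oplus W_j.\tag{2}$$
*Here $G_1,G_2$ are the unique operators on $\mathcal D$, and $W_1,W_2$ are the unique commuting unitaries on $R$, such that*
$$T_j^*-T_kT^*=DG_jD,\qquad W_1W_2=W,\qquad W_j^*Q=QT_j^*.\tag{3}$$

The equations (3) are the ones that characterize the fundamental operators of $(T_1^*,T_2^*)$ and the canonical unitaries in [2].

### Andô lifts

A *tuple* $t=(F,\Lambda,P,U)$ consists of a Hilbert space $F$, an isometry $\Lambda:\mathcal D\to F$, and an orthogonal projection $P$ and a unitary $U$ on $F$. Put $P^\perp=I-P$, $B_1=P^\perp U$ and $B_2=U^*P$. The *model* of $t$ is
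$$V_j^t=M_{B_j^*+zB_k}\oplus W_j\ \text{ on }H^2(F)\oplus R,\qquad\text{with embedding }\ \Pi^t=(\Lambda\oplus I)|_H.\tag{4}$$
The tuple is of *Type I* if
$$B_j\Lambda D+B_k^*\Lambda DT^*=\Lambda DT_j^*.\tag{5}$$
It is *minimal* if no proper subspace of $H^2(F)$ containing $H^2(\Lambda\mathcal D)$ is invariant under both multipliers in (4). Two tuples *coincide* if some unitary $\omega:F\to F'$ satisfies $\omega\Lambda=\Lambda'$, $\omega P=P'\omega$ and $\omega U=U'\omega$.

**Theorem 2.**

(a) *The model of $t$ is an Andô lift if and only if $t$ is of Type I. This lift is minimal if and only if $t$ is minimal.*

(b) *Every minimal Andô lift is equivalent to such a model.*

(c) *The models of two Type I tuples are equivalent if and only if the tuples coincide.*

No assumption on $T$ is needed. For c.n.u. $T$, the identification (NF1) turns this into Theorem C of [2].

### Characteristic triples

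A *triple* $\Xi=((G_1,G_2),(W_1,W_2),\Theta)$ consists of a purely contractive $\Theta$, operators $G_j$ on $E_*$, and commuting unitaries $W_j$ on $R_\Theta$ with product $M_\zeta$. Define $S_j^\Xi$ on $K_\Theta$ by (2). The compressions $T_j^\Xi$ of $S_j^\Xi$ to $H_\Theta$ form the *model pair* of $\Xi$.

The triple is *admissible* if the $S_j^\Xi$ are contractions leaving $\operatorname{ran}\Gamma$ invariant and
$$T_1^\Xi T_2^\Xi=T_2^\Xi T_1^\Xi=T_\Theta .$$
Two triples *coincide* if there are unitaries $u:E\to E'$ and $u_*:E_*\to E_*'$ with
$$u_*\Theta=\Theta'u,\qquad u_*G_j=G_j'u_*,\qquad uW_j=W_j'u\ \text{ on }R_\Theta .$$
The first equation implies $u\Delta=\Delta'u$, so $u$ does map $R_\Theta$ onto $R_{\Theta'}$.

For c.n.u. $T$, the *characteristic triple* of $(T_1,T_2)$ is $((G_1,G_2),(W_1,W_2),\Theta_T)$, given by (3) and (NF1).

**Theorem 3.** *Consider commuting pairs of contractions with c.n.u. product.*

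(a) *The characteristic triple of such a pair is admissible, and its model pair is unitarily equivalent to the given pair.*

(b) *Two such pairs are unitarily equivalent if and only if their characteristic triples coincide.*

(c) *A triple is admissible if and only if it coincides with a characteristic triple. It then coincides with the characteristic triple of its own model pair.*

### All solutions of the Type I equations

Put $D_j=(I-T_jT_j^*)^{1/2}$ and $\mathcal D_j=\overline{D_jH}$. A tuple is *special* if, up to coincidence, $F=\mathcal D_1\oplus\mathcal D_2\oplus F_0$ and $P=I\oplus0\oplus P_0$ for some space $F_0$ and projection $P_0$, and
$$\Lambda Dh=(D_1T_2^*h,\ D_2h,\ 0),\qquad U\Lambda Dh=(D_1h,\ D_2T_1^*h,\ 0).\tag{6}$$

**Theorem 4.** *Special tuples exist, and a tuple is of Type I if and only if it is special. In particular, Andô lifts exist.*

## 4. Two lemmas

Both lemmas are known in substance; see [13, §I.4], [5] and [2, §6.2]. We prove them in full.

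**Lemma A.** *Let $X$ on $L$ be an isometric lift of $T$. Then $J:V^nh\mapsto X^nh$ extends to an isometry $K\to L$ that fixes $H$ and satisfies*
$$JV=XJ,\qquad JV^*=X^*J.$$
*It is unitary if $X$ is minimal.*

*Proof.* For $n\ge m$ we have $\langle X^nh,X^mh'\rangle=\langle T^{n-m}h,h'\rangle$, and likewise for $V$. So $J$ is a well-defined isometry onto the span of the $X^nH$. The first identity is clear. The two sides of the second send $V^nh$ to $X^{n-1}h$ if $n\ge1$, and to $T^*h$ if $n=0$. ∎

**Lemma B.** *Let $X=M_z\oplus Y$ on $L=H^2(F)\oplus N$ be an isometry in Wold form, and let $X'$ be another.*

(i) *If $JX=X'J$ and $JX^*=X'^*J$, then $J=\Lambda\oplus\rho$ for some $\Lambda:F\to F'$ and $\rho:N\to N'$. This applies in particular to every unitary $J$ with $JX=X'J$.*

(ii) *Every $X$-pair has the form $S_j=M_{B_j^*+zB_k}\oplus Y_j$, where $B_j=S_j^*|_F$.*

(iii) *Commuting isometries $V_1,V_2$ with product $X$ form an $X$-pair. For this pair $B_1=P^\perp U$ and $B_2=U^*P$, where $U=B_1+B_2^*$ is unitary and $P=UB_2$ is an orthogonal projection.*

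*Proof.* (i) The operator $J$ maps $N=\bigcap X^nL$ into $N'$. It maps $F=\ker X^*$ into $F'$, by an operator we call $\Lambda$. Hence $J(z^nf)=z^n\Lambda f$ for $f\in F$.

(ii) Both $S_j$ and $S_j^*=X^*S_k$ leave $N$ invariant, so $N$ reduces $S_j$. Since $S_j^*$ commutes with $X^*$, it restricts to an operator $B_j$ on $F$. For $f\in F$,
$$S_jf=P_FS_jf+XX^*S_jf=B_j^*f+XS_k^*f=B_j^*f+zB_kf .$$
As $S_j$ commutes with $X$, this determines it on $H^2(F)$.

(iii) The $V_j$ commute with $X$, and $V_k^*X=V_k^*V_kV_j=V_j$. Comparing coefficients in $(B_j^*+zB_k)(B_k^*+zB_j)=zI$ gives
$$B_kB_j=0,\qquad B_j^*B_j+B_kB_k^*=I .$$
Hence $U^*U=UU^*=I$. Also $P=B_2^*B_2$ and $I-P=B_1B_1^*$, so $P$ is self-adjoint and $P(I-P)=0$. Finally $B_2=U^*P$ and $B_1=U-B_2^*=P^\perp U$. ∎

## 5. Proof of Theorem 1

**Existence.** Let $A_1,A_2$ be any isometric lifts of $T_1,T_2$ on a common space, for instance Schäffer's. They need not commute. Both $X_1=A_1A_2$ and $X_2=A_2A_1$ are isometric lifts of $T$, and $A_jX_k=X_jA_j$. Let $J_j$ be the isometry given by Lemma A for $X_j$, and define
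$$\boxed{S_j=J_j^*A_jJ_k.}\tag{7}$$
This is a contraction. It lifts $T_j$, because $J_j$ and $J_k^*$ fix $H$. By Lemma A,
$$S_jV=J_j^*A_jX_kJ_k=J_j^*X_jA_jJ_k=VS_j,$$
$$S_k^*V=J_j^*A_k^*X_kJ_k=J_j^*A_k^*A_kA_jJ_k=S_j .$$
So $(S_1,S_2)$ is a $V$-pair. (Formula (7) is a two-embedding variant of the compression commonly used to deduce commutant lifting from Andô's theorem [12, Theorem 3.9].)

**Uniqueness.** Any $V$-pair that lifts $(T_1,T_2)$ satisfies
$$P_HS_jh=T_jh,\qquad V^*S_jh=S_k^*h=T_k^*h\qquad(h\in H).$$
Since $H$ and $VK$ span $K$, these equations determine $S_jh$. They therefore determine $S_jV^nh=V^nS_jh$, and hence $S_j$.

If we take $(A_1,A_2)$ to be an Andô lift, then $J_1=J_2$ and (7) is its compression to the copy of $K$. This proves (a).

**The operators $G_j$.** Lemma B(ii) gives (2), with $G_j=S_j^*|_{\ker V^*}$. From $S_k=S_j^*V$ we get
$$S_j^*-S_kV^*=S_j^*(I-VV^*).$$
By (1), the right side sends $h\in H$ to the constant function $G_jDh$. Taking the inner product with $h'\in H$ gives
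$$\langle(T_j^*-T_kT^*)h,h'\rangle=\langle G_jDh,Dh'\rangle .$$
This is the first equation in (3). It determines $G_j$ because $DH$ is dense in $\mathcal D$.

**The operators $W_j$.** They commute with the unitary $W$, and hence so do their adjoints. The $R$-component of $S_j^*h=T_j^*h$ is $W_j^*Q=QT_j^*$. An operator commuting with $W$ is determined by its values on $QH$, which gives uniqueness.

The same remark, applied to $W_j^*W_k^*Q=QT^*=W^*Q$, gives $W_kW_j=W$ in both orders. So $W_k$ is invertible and $W_j=W_k^{-1}W$. Comparing with $W_j=W_k^*W$ shows that $W_k$ is unitary. ∎

## 6. Proof of Theorem 2

**(a)** The symbols in (4) are $U^*(P^\perp+zP)$ and $(P+zP^\perp)U$. They are unitary on the circle, and their product in either order is $zI$. So $V_1^t,V_2^t$ are commuting isometries with product $M_z\oplus W$.

Compare $(V_j^t)^*\Pi^th$ with $\Pi^tT_j^*h$. Their $R$-components agree by (3). By (1), their $n$-th Taylor coefficients are
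$$(B_j\Lambda D+B_k^*\Lambda DT^*)T^{*n}h\qquad\text{and}\qquad\Lambda DT_j^*T^{*n}h .$$
So the model is a lift exactly when (5) holds.

A subspace invariant under $V_1^t$ and $V_2^t$ contains $\Pi^tH$ if and only if it contains
$$\bigvee_n(M_z\oplus W)^n\Pi^tH=(\Lambda\oplus I)K=H^2(\Lambda\mathcal D)\oplus R .$$
So the two notions of minimality agree.

**(b)** Let $(V_1,V_2)$ be a minimal Andô lift, and put $V_1V_2$ in Wold form on $H^2(F)\oplus N$. Let $J$ be the isometry of Lemma A for $V_1V_2$. By Lemma B,
$$J=\Lambda\oplus\rho,\qquad V_j=M_{B_j^*+zB_k}\oplus Y_j,\qquad B_1=P^\perp U,\quad B_2=U^*P,$$
where $t=(F,\Lambda,P,U)$ is a tuple and $\rho:R\to N$ is an isometry.

Theorem 1 gives $S_j=J^*V_jJ$, so $W_j=\rho^*Y_j\rho$. Both $W_j$ and $Y_j\rho$ are isometries. Hence $Y_j\rho$ maps into the range of $\rho$, and $Y_j\rho=\rho W_j$.

Thus $H^2(F)\oplus\rho R$ is invariant and contains $H=JH$. By minimality $\rho$ is onto. The unitary $I\oplus\rho^*$ now carries the given lift to the model of $t$.

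**(c)** If $t$ and $t'$ coincide through $\omega$, then $\omega\oplus I$ is an equivalence of their models.

Conversely, an equivalence intertwines the products $M_z\oplus W$. By Lemma B(i) it has the form $\omega\oplus\rho$ with $\omega:F\to F'$ unitary. Comparing symbols, $\omega$ intertwines $B_j$ with $B_j'$ and $B_j^*$ with $B_j'^*$. It therefore intertwines $U=B_1+B_2^*$ with $U'$, and $P=UB_2$ with $P'$. Comparing constant terms in $(\omega\oplus\rho)\Pi^t=\Pi^{t'}$ gives $\omega\Lambda=\Lambda'$. ∎

## 7. Proof of Theorem 3

Part (a) is Theorem 1 read in the coordinates (NF1).

**Claim.** *Two admissible triples coincide if and only if their model pairs are unitarily equivalent.*

Suppose $\Xi$ and $\Xi'$ coincide. The unitary $\tau=u_*\oplus u:K_\Theta\to K_{\Theta'}$ intertwines $S_j^\Xi$ with $S_j^{\Xi'}$ and $V_\Theta$ with $V_{\Theta'}$. It satisfies $\tau\Gamma=\Gamma'u$, so it maps $H_\Theta$ onto $H_{\Theta'}$ and intertwines the model pairs. This argument also shows that any triple coinciding with an admissible one is admissible.

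Conversely, let a unitary $H_\Theta\to H_{\Theta'}$ intertwine the model pairs, and hence their products $T_\Theta$ and $T_{\Theta'}$. By (NF2) and Lemma A, it extends to a unitary $\tau:K_\Theta\to K_{\Theta'}$ with $\tau V_\Theta=V_{\Theta'}\tau$.

For any triple, $(S_1^\Xi,S_2^\Xi)$ is a $V_\Theta$-pair. Indeed, both operators commute with $V_\Theta$, and
$$M_z^*M_{G_j^*+zG_k}=(M_{G_k^*+zG_j})^*,\qquad M_\zeta^*W_j=W_k^* .$$
So $(S_j^\Xi)$ and $(\tau^*S_j^{\Xi'}\tau)$ are $V_\Theta$-pairs lifting the same commuting contractions. The uniqueness in Theorem 1 gives
$$\tau S_j^\Xi=S_j^{\Xi'}\tau.\tag{8}$$

It remains to identify $\tau$, by the usual one-variable argument. Lemma B(i) gives $\tau=u_*\oplus\rho$. Since $\tau$ maps $\operatorname{ran}\Gamma$ onto $\operatorname{ran}\Gamma'$, the operator $\Gamma'^*\tau\Gamma$ is a unitary intertwining the shifts. By Lemma B(i) again, it is a constant unitary $u:E\to E'$. The two components of $\tau\Gamma=\Gamma'u$ give
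$$u_*\Theta=\Theta'u,\qquad\rho\Delta f=\Delta'uf=u\Delta f\quad(f\in H^2(E)).$$
Both $\rho$ and $u$ intertwine multiplication by $\zeta^{-1}$, and the functions $\zeta^{-n}\Delta f$ span $R_\Theta$. Hence $\rho=u|_{R_\Theta}$. Now (8) says that $u_*G_j=G_j'u_*$ and $uW_j=W_j'u$. The claim is proved.

Part (b) follows from (a) and the claim.

For (c), a triple that coincides with a characteristic triple is admissible, as noted above. Conversely, let $\Xi$ be admissible. Its model pair has c.n.u. product by (NF2), and so has a characteristic triple $\Xi'$. By (a), $\Xi$ and $\Xi'$ have unitarily equivalent model pairs. By the claim they coincide. ∎

**Remark (the unitary part).** The c.n.u. hypothesis loses nothing, as in [2, Theorem 7.2.2]. For any commuting pair of contractions, let
$$H_u=\{r\in R:\ W^nr\in H\text{ for all }n\in\mathbb Z\}.$$
This subspace of $H$ is invariant under $W_j^*$, since $W_j^*$ commutes with $W$ and $S_j^*H\subset H$. It is then invariant under $W_j=W_k^*W$ too. So it reduces $T_1$ and $T_2$ to unitaries.

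If a subspace $M$ reduces $T$ to a unitary, then $V=T$ on $M$, so $VM=M$ and $M\subset H_u$. Hence $(T_1,T_2)$ is the direct sum of a commuting unitary pair and a pair with c.n.u. product.

## 8. Proof of Theorem 4

The first two steps follow [2, §4.3]; the construction goes back to [1, 8, 11].

**Special tuples exist.** Both right-hand sides in (6) have squared norm $\|h\|^2-\|T^*h\|^2=\|Dh\|^2$. So they define two isometries from $\mathcal D$ into $F$. If $F_0=\ell^2$, both ranges have countably infinite codimension, and some unitary $U$ carries the first isometry to the second.

**Special implies Type I.** For any tuple put
$$a=PU\Lambda D,\qquad b=P^\perp\Lambda D.$$
After the equation for $j=2$ is multiplied by $U$, the system (5) reads
$$P^\perp U\Lambda D+aT^*=\Lambda DT_1^*,\qquad P\Lambda D+bT^*=U\Lambda DT_2^*.\tag{9}$$
For a special tuple, both sides of the first equation send $h$ to $(D_1T^*h,\,D_2T_1^*h,\,0)$. Both sides of the second send $h$ to $(D_1T_2^*h,\,D_2T^*h,\,0)$. So the tuple is of Type I, and its model is an Andô lift by Theorem 2(a).

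**Type I implies special.** Assume (9). Apply $P^\perp$ to the first equation and $P$ to the second. This gives $P^\perp U\Lambda D=bT_1^*$ and $P\Lambda D=aT_2^*$, that is,
$$\Lambda D=aT_2^*+b,\qquad U\Lambda D=a+bT_1^*.\tag{10}$$

By Theorem 2(a) the model is a lift, so
$$\|D_jh\|^2=\|\Pi^th\|^2-\|(V_j^t)^*\Pi^th\|^2.$$
The right side is the squared norm of the projection of $\Pi^th$ onto $\ker(V_j^t)^*$. From the symbols $U^*(P^\perp+zP)$ and $(P+zP^\perp)U$, these kernels consist of the constant functions with values in $U^*PF$ and $P^\perp F$ respectively. The constant term of $\Pi^th$ is $\Lambda Dh$. Therefore
$$\|D_1h\|=\|ah\|,\qquad\|D_2h\|=\|bh\|.$$

So $D_1h\mapsto ah$ identifies $\mathcal D_1$ with a subspace of $PF$, and $D_2h\mapsto bh$ identifies $\mathcal D_2$ with a subspace of $P^\perp F$. Let $F_0$ be the orthogonal complement of these two subspaces. Then $P=I\oplus0\oplus P_0$, and (10) becomes (6). ∎
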